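\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MSp}{\mathrm{MSp}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the relation of equivariant spin cobordism to real $K$-theory}
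\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every compact Lie group $G$ we recover equivariant real $K$-theory from
equivariant spin cobordism. We prove that the Atiyah--Bott--Shapiro orientation
induces an isomorphism
\[
\MSpin^G_*(X)\otimes_{\MSpin^G_*}\KO^G_*\xrightarrow{\ \cong\ }\KO^G_*(X)
\]
for every $G$-spectrum $X$. It suffices to extend scalars in degrees divisible
by four. Equivariant symplectic cobordism determines $\KO_G$ in the same way,
and equivariant spin$^c$ cobordism determines $\KU_G$. For finite $G$, spin
cobordism may be replaced by the geometric bordism of spin $G$-manifolds; for
the circle it may not. For the trivial group these results are theorems of
Conner and Floyd \cite{CF} and of Hopkins and Hovey \cite{HH}. Equivariant forms
were known for unitary cobordism, by work of Okonek \cite{Ok} and Costenoble
\cite{Co}. Our proof does not use the Anderson--Brown--Peterson splitting.
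\end{abstract}

\section{Introduction}

We factor the symplectic orientation of real $K$-theory as
\[
\MSp_G\longrightarrow\MSpin_G\longrightarrow\KO_G
\]
and treat the two cobordism theories in turn. The first task is to show that
\begin{equation}\label{eq:sp}
\MSp^G_*(X)\otimes_{\MSp^G_{4*}}\KO^G_{4*}\longrightarrow\KO^G_*(X)
\end{equation}
is bijective. Surjectivity comes from a characteristic class defined by a
transfer. Injectivity is tested on the universal Thom classes, which live over
quaternionic Grassmannians. This way of proving injectivity is due to Conner and
Floyd \cite{CF}; see \cite{PPR} and \cite{PW} for its motivic forms.

Equivariantly, the Grassmannians present a difficulty. For a non-abelian group
their Schubert cells need not be invariant. For a torus they are invariant, but
they are sums of representations $\chi\chi'\oplus\chi^{-1}\chi'$, which usually
have no quaternionic structure. So the cells do not provide a basis for
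symplectic cobordism. Instead we lift a basis and its dual basis from
$K$-theory. After a localization this splits off a free summand. We show that
the complement vanishes by counting cells in fixed point sets and applying the
nilpotence theorem \cite{DHS}.

The second task is to pass from $\MSp_G$ to $\MSpin_G$. The argument of Hopkins
and Hovey \cite{HH} rests on the splitting of $\MSpin$ found by Anderson, Brown
and Peterson \cite{ABP}, and no such splitting is available for a general group
$G$. We replace it by a K\"unneth theorem for the equivariant classifying space
of $\Spin(8k)$. That theorem holds because all representations of $\Spin(8k)$
are real. Together with (\ref{eq:sp}) it formally implies the main result,
Theorem~\ref{Main}. Bordism of $G$-manifolds is treated in
Section~\ref{sec:geom}.

\section{Recollection}

\subsection{Equivariant stable homotopy theory}

Let $G$ be a compact Lie group. We use genuine $G$-spectra \cite{LMS} and
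usually omit $G$ from the notation. Thus $E_*(X)=\pi^G_*(E\wedge X)$ and
$E_*=E_*(S^0)$, with grading by the integers. A pointed $G$-space stands for its
suspension spectrum, and $A^\xi$ is the Thom spectrum of a virtual $G$-vector
bundle $\xi$ on $A$.

We call the compact $G$-spectra \emph{finite}. They are the retracts of spectra
$\Sigma^{-V}A$, where $A$ is a finite pointed $G$-complex and $V$ is a
representation, which may be enlarged at will. They are dualizable, with finite
duals. Every $G$-spectrum is a filtered homotopy colimit of finite ones.

For a closed subgroup $H$, the geometric fixed point functor $\Phi^H$ is
symmetric monoidal, preserves homotopy colimits, and sends a pointed $G$-space
$A$ to $A^H$. A $G$-spectrum $X$ is contractible if all $\Phi^HX$ are.

\begin{lemma}\label{Nil}
Let $\mathcal E$ be a ring $G$-spectrum and let $x\in\pi^G_n\mathcal E$. If
$\Phi^Hx$ is nilpotent for each closed subgroup $H$, then $x$ is nilpotent.
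\end{lemma}

\begin{proof}
The telescope of left multiplication by $x$ has contractible geometric fixed
points, so it is contractible. Hence the unit dies at a finite stage.
\end{proof}

We will combine this with the following non-equivariant result.

\begin{theorem}[{\cite[Thm.~1]{DHS}}]\label{DHS}
For any ring spectrum $\mathcal R$, the kernel of the Hurewicz homomorphism
$\pi_*\mathcal R\to\pi_*(\MU\wedge\mathcal R)$ consists of nilpotent elements.
\end{theorem}

\subsection{Equivariant $K$-theory}\label{sec:K}

We treat a real and a complex case together, with the following notation.
\[
\begin{array}{l|ccccccc}
 & \FF & d & \Gamma(n) & \Pi(n) & P & M & E\\ \hline
\text{real case} & \mathbb H & 4 & \Sp(n) & \Spin(n) & \MSp_G & \MSpin_G & \KO_G\\
\text{complex case} & \mathbb C & 2 & \mathrm U(n) & \Spin^c(n) & \MU_G & \MSpin^c_G & \KU_G
\end{array}
\]
Let $\beta\in\KU_2$ and $b\in E_8$ be the Bott elements. We need these standard
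facts, for which we refer to \cite{Se} and \cite{At}.

\begin{itemize}
\item[(i)] For a finite $G$-complex $A$, the group $E^d(A_+)$ is the
Grothendieck group of $G$-equivariant $\FF$-vector bundles on $A$. Each group
$E_{dj}$ is a group of virtual real, complex or quaternionic representations.
Its elements are determined by their \emph{characters}, which we form by
complexifying and setting $\beta=1$.

\item[(ii)] Equivariant spin bundles, respectively spin$^c$ bundles, have
multiplicative Thom classes in $E$. These are compatible with pull-back, with
restriction to subgroups and with forming associated bundles. In particular,
$\FF$-bundles have Thom classes. We use the convention in which an $\FF$-line
bundle $\lambda$ has Euler class $\pm([\lambda]-[\FF])$, with a fixed sign.

\item[(iii)] There is a cofibre sequence of $\KO$-modules
\[
\Sigma\KO\xrightarrow{\ \eta\ }\KO\xrightarrow{\ c\ }\KU ;
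\]
see \cite[Thm.~9.8]{MNN}. Realification $r$ and complex conjugation $\psi$
satisfy $cr=1+\psi$, $\psi c=c$, $\eta r=0$ and $\psi\beta=-\beta$. One has
$\eta^3=0$ in $\KO_*$.

\item[(iv)] If $W$ is a complex representation of dimension $n$, then pairing
with the powers $1,\lambda,\dots,\lambda^{n-1}$ of the tautological bundle gives
an isomorphism $\KU_*(\PP(W)_+\wedge X)\cong\KU_*(X)^n$.

\item[(v)] If $\Pi$ is a compact connected Lie group with maximal torus $T$,
then the equivariant Dolbeault index of $\Pi/T$ is $1\in R(\Pi)$.
\end{itemize}

\subsection{Thom spectra and their orientations}

For a compact Lie group $\Pi$, let $E_G\Pi$ be the universal
$(G\times\Pi)$-space on which $\Pi$ acts freely. The $G$-space
$B_G\Pi=E_G\Pi/\Pi$ classifies equivariant principal $\Pi$-bundles. Let $V$ run
through an increasing sequence of quaternionic representations which exhausts a
complete universe, with real dimensions $|V|$ divisible by $8$. The homotopical
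cobordism spectra in the sense of tom Dieck \cite{tD} are
\begin{equation}\label{eq:thom}
P=\hocolim_{V,W}\ \Gr_{|V|/d}(W)^{\gamma-V},\qquad
M=\hocolim_V\ \bigl(B_G\Pi(|V|)\bigr)^{\gamma-V}.
\end{equation}
Here $W$ runs through faithful $\FF$-representations of $G$, the space
$\Gr_k(W)$ is the Grassmannian of $k$-dimensional $\FF$-subspaces, and $\gamma$
is the tautological bundle. See also \cite[Ch.~X]{LMS} and \cite{Jo}.

Whitney sum makes $P$ and $M$ homotopy commutative ring $G$-spectra. The theory
$P$ has Thom isomorphisms for virtual $\FF$-bundles. Forgetting structure gives
a ring map $\iota\colon P\to M$. The Thom classes in (ii) give the
Atiyah--Bott--Shapiro orientation $\varphi\colon M\to E$. We write $\varphi$
also for $\varphi\iota$. We will only use that these maps induce multiplicative
transformations of homology theories which preserve Thom classes.

\section{$K$-theory of Grassmannians and classifying spaces}

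This section contains the three facts about $K$-theory on which the proof rests.

\subsection{Grassmannians and flag manifolds}

Let $W$ be a faithful $\FF$-representation of dimension $n$, so that
$G\subset\Gamma=\Gamma(n)$. Let $T\subset\Gamma$ be the standard maximal torus,
with coordinates $t_1,\dots,t_n$. Call a subgroup of $G$ \emph{diagonalizable}
if it is conjugate in $\Gamma$ to a subgroup of $T$.

\begin{lemma}\label{Dual}
Let $Y=\Gr_k(W)$ and $q=\binom nk$. There are homogeneous classes
$\alpha_1,\dots,\alpha_q\in E^{d*}(Y_+)$ and
$\omega_1,\dots,\omega_q\in E_{d*}(Y_+)$ whose matrix of Kronecker pairings
$\langle\alpha_i,\omega_j\rangle$ is the identity.
\end{lemma}

\begin{proof}
By restriction it suffices to treat $G=\Gamma$. Then
$Y=\Gamma/(\Gamma(k)\times\Gamma(n-k))$. Put $y_i=t_i+t_i^{-1}$ in the real case
and $y_i=t_i$ in the complex case. Consider the ring
$A=\ZZ[y_1,\dots,y_n]^{\Sigma_k\times\Sigma_{n-k}}$ and the operator
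\[
\partial f=\sum_{w\in\Sigma_n/(\Sigma_k\times\Sigma_{n-k})}
w\Bigl(f\Big/\prod_{i\le k<j}(y_j-y_i)\Bigr).
\]
The ring $A$ is also the $\mathrm U(n)$-equivariant integral cohomology ring of
$\Gr_k(\mathbb C^n)$, and $\pm\partial$ is integration. By Poincar\'e duality
there are homogeneous bases $f_1,\dots,f_q$ and $g_1,\dots,g_q$ of $A$ over the
symmetric polynomials with $\partial(f_ig_j)=\delta_{ij}$.

A homogeneous $f\in A$ of degree $j$ is the character of a unique class in
$E^{dj}(Y_+)$, which we also call $f$. This is clear in the complex case. In the
real case, an irreducible representation of $\Sp(k)\times\Sp(n-k)$ is real or
quaternionic according as the central element $-1$ acts by $1$ or by $-1$. On
the constituents of $f$ it acts by $(-1)^j$, as required.

In the real case $Y$ has an invariant spin structure, since the isotropy group
is simply connected. The tangent weights at the base point come in pairs
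$t_jt_i$, $t_jt_i^{-1}$ with $i\le k<j$, and
\[
\bigl((t_jt_i)^{1/2}-(t_jt_i)^{-1/2}\bigr)
\bigl((t_j/t_i)^{1/2}-(t_j/t_i)^{-1/2}\bigr)=y_j-y_i .
\]
By the fixed point formula \cite{AB}, the pairing of $f$ with the fundamental
class $[Y]\in E_{dk(n-k)}(Y_+)$ has character $\pm\partial f$. In the complex
case the denominator in the fixed point formula is $\prod(y_j-y_i)$ times a unit
of $R(\mathrm U(k)\times \mathrm U(n-k))$. So in either case we can multiply
$[Y]$ by a unit to arrange that $\langle f,[Y]\rangle$ has character
$\partial f$. Set $\alpha_i=f_i$ and $\omega_j=g_j\cap[Y]$, and apply (i).
\end{proof}

The next lemma is a form of Atiyah's reduction to the maximal torus \cite{At};
compare \cite{MNN}.

\begin{lemma}\label{Flag}
There is a map $F\to S^0$ of finite $G$-spectra such that $1$ lies in the image
of $E_0(F)\to E_0$, and such that $\Phi^HF\simeq *$ unless $H$ is
diagonalizable.
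\end{lemma}

\begin{proof}
Let $j\colon S^0\to C$ be the cofibre of $(\Gamma/T)_+\to S^0$. If $H$ is not
diagonalizable, it has no fixed point on $\Gamma/T$, so $\Phi^Hj$ is an
equivalence. By (v), the class of $j$ in $\KU_0(C)$ vanishes. By (iii), its
class in $\KO_0(C)$ is a multiple of $\eta$. In both cases the class of
$j^{\wedge3}\colon S^0\to C^{\wedge3}$ in $E_0(C^{\wedge 3})$ is therefore zero.
Take $F$ to be the fibre of $j^{\wedge3}$.
\end{proof}

\subsection{A K\"unneth theorem}

\begin{definition}
A $G$-spectrum $Y$ has the \emph{K\"unneth property} if the external product
\[
E_{d*}(Y)\otimes E_*(X)\longrightarrow E_*(Y\wedge X)
\]
is surjective for every $G$-spectrum $X$.
\end{definition}

\begin{theorem}\label{Kun}
Let $\Pi=\Pi(8k)$ with $k\ge1$, and let $B=B_G\Pi$. Then $B_+$ has the K\"unneth
property.
\end{theorem}

\begin{proof}
Embed $G$ in a group $G'=\mathrm{SO}(2m+1)$. The $G'$-space $B'=B_{G'}\Pi$
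restricts to $B$. If $X'$ is the $G'$-spectrum coinduced from $X$, then
\[
E^{G'}_*(X')\cong E^G_*(X),\qquad
E^{G'}_*(B'_+\wedge X')\cong E^G_*(B_+\wedge X).
\]
Under these isomorphisms, the product with a class in $E^{G'}_*(B'_+)$
corresponds to the product with its restriction to $G$. So we may assume that
$G=\mathrm{SO}(2m+1)$. Then all representations of $G$ are real. Put
$R=R(G)=RO(G)$ and $U=\KU_0(B_+)$.

\begin{claim}\label{Complex}
The $R$-module $U$ is flat, and the product
$U\otimes_R\KU_*(X)\to\KU_*(B_+\wedge X)$ is an isomorphism for all $X$. Pairing
with the bundles associated to the irreducible representations $\rho$ of $\Pi$
gives a map $U\to\prod_\rho R$ which is injective and remains injective
modulo~$2$.
\end{claim}

To see this, let $T$ be a maximal torus of $\Pi$. The space $B_GT$ is a finite
product of copies of $\bigcup_W\PP(W)$, where $W$ runs through complex
representations. All the assertions hold with $T$ in place of $\Pi$, by (iv) and
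passage to the colimit. The projection $\pi\colon B_GT=E_G\Pi/T\to B$ is a
bundle with fibre $\Pi/T$. It has a Gysin map
\[
\pi^!\colon\KU_*(B_+\wedge X)\longrightarrow\KU_*(B_GT_+\wedge X),
\]
compatible with external products. The composite $\pi_*\pi^!$ is the cap product
with $\pi_!(1)$, which is $1$ by (v). Thus $U$ and the product map for $B$ are
retracts of their counterparts for $B_GT$. Moreover
$\langle\chi,\pi^!u\rangle=\langle\pi_!\chi,u\rangle$ for a character $\chi$ of
$T$, and $\pi_!\chi$ is associated to a virtual representation of $\Pi$. This
proves the claim, and with it the complex case of the theorem.

Now let $\Pi=\Spin(8k)$ and write $A_n=\KO_n(B_+)$.

\begin{claim}\label{Real}
Complexification $c\colon A_0\to U$ is an isomorphism.
\end{claim}

All irreducible representations $\rho$ of $\Spin(8k)$ are real. So the embedding
$U\to\prod_\rho R$ commutes with $\psi$, and $\psi$ is the identity on $U$. The
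groups $\KU_*(B_+)=U[\beta^{\pm1}]$ are torsion free and vanish in odd degrees.
In degrees congruent to $2$ modulo $4$ we have $\psi=-1$. Since $\psi c=c$, it
follows that $c$ vanishes on $A_n$ unless $4$ divides $n$. By (iii),
\begin{equation}\label{eq:eta}
A_n=\eta A_{n-1}\qquad\text{if }4\nmid n .
\end{equation}
In particular $A_{-5}=\eta^3A_{-8}=0$, so $c$ is injective on $A_{-4}$.

Let $w\in A_{-4}$ and write $c(w)=\beta^{-2}u$. The pairing of $c(w)$ with any
$\rho$ lies in $c(\KO_{-4})=2\beta^{-2}R$. By Claim~\ref{Complex}, $u=2u'$ for
some $u'\in U$. Hence $c(w)=cr(\beta^{-2}u')$. Therefore $w=r(\beta^{-2}u')$ and
$\eta w=0$. Now (\ref{eq:eta}) gives $A_{-3}=A_{-2}=A_{-1}=0$, and the exact
sequence $A_{-1}\to A_0\to U\to A_{-2}$ proves Claim~\ref{Real}.

It follows that $A_0$ is flat over $R=\KO_0$. So the product
\[
A_0\otimes_R\KO_*(X)\longrightarrow\KO_*(B_+\wedge X)
\]
is a transformation of homology theories. Let $C\eta$ be the cofibre of $\eta$
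on the sphere spectrum. By (iii) and the two claims, this transformation is an
isomorphism on every spectrum $X\wedge C\eta$. It is then an isomorphism on
$X\wedge C(\eta^4)$, which is built from four suspensions of $X\wedge C\eta$.
Since $\eta^4=0$ in the sphere spectrum, $X$ is a retract of
$X\wedge C(\eta^4)$.
\end{proof}

\section{Extension of scalars}

\subsection{A general criterion}

Let $h$ be a homotopy commutative ring $G$-spectrum with a multiplicative
transformation $\varphi\colon h_*(-)\to E_*(-)$. Put
\[
\bar h_*(X)=h_*(X)\otimes_{h_{d*}}E_{d*},
\]
and let $\bar\varphi\colon\bar h_*(X)\to E_*(X)$ be the induced map. The use of
this subring of coefficients follows \cite{PW}. Note that
$\bar h_{d*}(S^0)=E_{d*}$.

\begin{definition}
We say that $h$ \emph{determines} $E$ if $\bar\varphi$ is an isomorphism for
every $G$-spectrum $X$.
\end{definition}

\begin{theorem}\label{Criterion}
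Let $\iota\colon h\to h'$ be a map of homotopy commutative ring $G$-spectra,
compatible with given multiplicative transformations to $E$. If $h$ determines
$E$ and $h'$ has the K\"unneth property, then $h'$ determines $E$.
\end{theorem}

\begin{proof}
The action $h\wedge h'\to h'$ induces an $h_*$-linear map
$h_*(h'\wedge X)\to h'_*(X)$. It is surjective, because the unit of $h$ provides
a right inverse. So we get a surjective $E_{d*}$-linear map
\[
\mu\colon\bar h_*(h'\wedge X)\longrightarrow\bar h'_*(X).
\]
By the two hypotheses, its source is spanned by the products $z\times x$ with
$z\in\bar h_{d*}(h')$ and $x\in\bar h_*(X)$. We have
$\mu(z\times x)=\mu(z)\,\bar\iota(x)$, and $\mu(z)$ lies in
$\bar h'_{d*}(S^0)=E_{d*}$. Hence $\bar\iota\colon\bar h_*(X)\to\bar h'_*(X)$ is
surjective. Its composite with $\bar h'_*(X)\to E_*(X)$ is bijective, so both
maps are bijective.
\end{proof}

\subsection{Symplectic cobordism}

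The aim of this subsection is Theorem~\ref{Symplectic}, which says that $P$
determines $E$. We begin with surjectivity. The characteristic class used for it
is a Becker--Gottlieb transfer \cite{BG}. Transfers are also used in
\cite{SchC} to define Chern classes in equivariant unitary cobordism.

\begin{proposition}\label{Onto}
Let $X$ be a $G$-spectrum and let $y\in E_*(X)$ be homogeneous. For all
sufficiently large $j$, the class $b^jy$ lies in the image of
$\varphi\colon P_*(X)\to E_*(X)$.
\end{proposition}

\begin{proof}
We first construct, for an $\FF$-bundle $\xi$ of rank $n\geq1$ on a finite
$G$-complex $A$, a class $p(\xi)\in P^d(A_+)$ such that
\begin{equation}\label{eq:p}
\varphi\,p(\xi)=\pm\bigl([\xi]-n[\FF]\bigr),
\end{equation}
with the sign from (ii). Embed $\PP=\Gr_1(\FF^n)$ equivariantly in an
$\FF$-representation $W$ of $\Gamma=\Gamma(n)$, with normal bundle $\nu$. The
collapse map and the inclusion $\nu\subset\PP\times W$ give a $\Gamma$-map
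\[
t\colon S^W\longrightarrow\PP^\nu\longrightarrow S^W\wedge\PP_+ .
\]
Apply $t$ fibrewise to the bundles associated with the frame bundle of $\xi$.
Together with the Thom isomorphisms for the $\FF$-bundle associated with $W$,
this gives transfers
\[
\tr\colon P^*(\PP(\xi)_+)\to P^*(A_+),\qquad
\tr\colon E^*(\PP(\xi)_+)\to E^*(A_+),
\]
which commute with $\varphi$. Let $p(\xi)$ be the transfer of the Euler class of
the tautological line bundle.

By (ii), it suffices to check (\ref{eq:p}) when $G=\Gamma$, $A$ is a point and
$\xi=\FF^n$. By (i), we may then complexify and restrict to the maximal torus
$T$. The set $\PP^T$ consists of the $n$ coordinate lines, and
$t^T\colon S^{W^T}\to S^{W^T}\wedge\PP^T_+$ has degree one on each summand. The
Euler class of $W/W^T$ is non-zero in the domain $R(T)$. Restricting to
$S^{W^T}$ and cancelling this class shows that $\tr(x)$ is the sum of the
restrictions of $x$ to the $n$ coordinate lines. This gives (\ref{eq:p}).

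To prove the proposition we may take $X$ finite and, by duality, consider a
cohomology class $y$. The assertion passes to retracts. Using the Thom
isomorphism for an $\FF$-representation, we reduce to $y\in E^m(A')$ for a
finite pointed $G$-complex $A'$. If $j$ is large, then $i=d+8j-m$ is positive,
and $b^jy$ is a class in $E^d(A)$ for the connected complex $A=\Sigma^iA'$. By
(i), it equals $[\xi]-[\xi']$ for two $\FF$-bundles of the same positive rank.
So it is the image of $\pm(p(\xi)-p(\xi'))$. Subtracting from this class its
restriction to the base point gives the required reduced class.
\end{proof}

Let $S\subset P_{d*}$ be the multiplicative set of homogeneous elements which
$\varphi$ sends to a power of $b$. Put
\[
Q_*(X)=S^{-1}P_*(X),\qquad J=\ker(\varphi\colon Q_{d*}\to E_{d*}).
\]
Then $Q_*$ is a homology theory with Thom isomorphisms for virtual
$\FF$-bundles. We write $Q^*$ for the corresponding cohomology theory on finite
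$G$-spectra. By Proposition~\ref{Onto}, the map $Q_*(X)\to E_*(X)$ is surjective
for every $X$. In particular $Q_{d*}/J=E_{d*}$, and so
\begin{equation}\label{eq:bar}
\bar P_*(X)=Q_*(X)/J\,Q_*(X).
\end{equation}

\begin{proposition}\label{Free}
Let $W$ be a faithful $\FF$-representation and let $Y=\Gr_k(W)$. The kernel of
$\varphi\colon Q^0(Y_+)\to E^0(Y_+)$ is contained in $J\,Q^*(Y_+)$.
\end{proposition}

\begin{proof}
Let $n=\dim_\FF W$ and $q=\binom nk$. Multiply the classes of Lemma~\ref{Dual}
by a common large power $b^j$ and lift them to $P$. We obtain a column $\alpha$
of $q$ classes in $P^{d*}(Y_+)$ and a row $\omega$ of $q$ classes in
$P_{d*}(Y_+)$. The matrix of pairings $m=\alpha\omega$ has entries in $P_{d*}$,
and $\varphi(m)$ is $b^{2j}$ times the identity. Thus $\delta=\det m$ belongs to
$S$.

Consider the function spectrum $\mathcal E=F(Y_+,P\wedge Y_+)$, a ring
$G$-spectrum under composition. Write $m^\sharp$ for the adjugate of $m$, and
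define the homogeneous element
\[
\varepsilon=\delta\cdot1-\omega\,m^\sharp\alpha\ \in\ \pi^G_*\mathcal E .
\]
Since $mm^\sharp=\delta$, we have $\varepsilon^2=\delta\varepsilon$.

\begin{claim}\label{Toral}
If $H\subset G$ is closed and diagonalizable, then $\Phi^H\varepsilon$ is
nilpotent.
\end{claim}

As a representation of $H$, the space $W$ is a sum of $\FF$-lines on which $H$
acts through complex characters. Let $n_1,\dots,n_l$ be the multiplicities of
the isomorphism types of these lines, and let $\FF_1,\dots,\FF_l$ be their
endomorphism algebras. Each $\FF_i$ is $\mathbb C$ or $\mathbb H$; the latter
occurs for real characters in the real case. Hence
\[
Y^H=\coprod_{k_1+\dots+k_l=k}\ \prod_i\Gr_{k_i}(\FF_i^{n_i}).
\]
This space has a cell structure with cells of even dimension only. Their number
is $\sum\prod_i\binom{n_i}{k_i}=q$.

The theory $h=\MU\wedge\Phi^HP$ is complex oriented and homotopy commutative. So
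$h_*(Y^H_+)$ is free over $h_*$ on $q$ generators of even degree, and
$\pi_*(\MU\wedge\Phi^H\mathcal E)$ is its endomorphism ring. With respect to
these generators, $\alpha$ and $\omega$ become \emph{square} matrices over the
commutative ring $h_{2*}$. For square matrices one has
\[
\omega(\alpha\omega)^\sharp\alpha=\omega\,\omega^\sharp\alpha^\sharp\alpha
=\det(\omega)\det(\alpha)=\det(\alpha\omega).
\]
Therefore $\Phi^H\varepsilon$ has Hurewicz image zero in $\MU$-homology, and
Theorem~\ref{DHS} proves the claim.

Next apply Proposition~\ref{Onto} to the spectrum $F$ of Lemma~\ref{Flag}. It
yields an element $a\in S$ in the image of $P_*(F)\to P_*$. We have $\Phi^Ha=0$
whenever $H$ is not diagonalizable. By Claim~\ref{Toral} and Lemma~\ref{Nil},
the element $a\varepsilon$ is nilpotent. But
$(a\varepsilon)^i=a^i\delta^{i-1}\varepsilon$, so $\varepsilon$ vanishes once
$S$ is inverted. In other words $\omega m^{-1}\alpha=1$ in
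$S^{-1}\pi^G_*\mathcal E$. Hence every $\theta\in Q^0(Y_+)$ satisfies
\[
\theta=\sum_{i,i'}\langle\theta,\omega_i\rangle\,(m^{-1})_{ii'}\,\alpha_{i'} .
\]
If $\varphi(\theta)=0$, then each coefficient $\langle\theta,\omega_i\rangle$
lies in $J$.
\end{proof}

\begin{theorem}\label{Symplectic}
The spectrum $P$ determines $E$.
\end{theorem}

\begin{proof}
Surjectivity is known. In view of (\ref{eq:bar}), it remains to show that a
homogeneous $x\in Q_*(X)$ with $\varphi(x)=0$ lies in $J\,Q_*(X)$. Both theories
commute with filtered homotopy colimits, so we may take $X$ finite. After
dualizing, multiplying by an element of $S$ and suspending, we may assume that
$x$ comes from $P^0(X)$.

By (\ref{eq:thom}) there are a Grassmannian $Y$ and a map
$f\colon X\to Y^{\gamma-V}$ such that $x=f^*u$, where $u$ is the Thom class. Let
$g\colon Y^{\gamma-V}\to C$ be the cofibre of $f$. Since $f^*\varphi(u)=0$, the
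class $\varphi(u)$ extends to $E^0(C)$. Lift such an extension to $z\in Q^0(C)$.
Then $u'=u-g^*z$ satisfies
\[
f^*u'=x,\qquad\varphi(u')=0 .
\]
By the Thom isomorphisms, $u'=\theta u$ for a class $\theta\in Q^0(Y_+)$ with
$\varphi(\theta)=0$. Proposition~\ref{Free} gives $\theta\in J\,Q^*(Y_+)$, and
therefore $x\in J\,Q^*(X)$.
\end{proof}

\subsection{The main result}

\begin{theorem}[Main Theorem]\label{Main}
Let $G$ be a compact Lie group and $X$ a $G$-spectrum. The orientations induce
isomorphisms
\begin{align*}
\MSp^G_*(X)\otimes_{\MSp^G_{4*}}\KO^G_{4*}&\ \cong\ \KO^G_*(X),\\
\MSpin^G_*(X)\otimes_{\MSpin^G_{4*}}\KO^G_{4*}&\ \cong\ \KO^G_*(X),\\
\MSpin^{c,G}_*(X)\otimes_{\MSpin^{c,G}_{2*}}\KU^G_{2*}&\ \cong\ \KU^G_*(X).
\end{align*}
The same holds with tensor products over the full coefficient rings. For finite
$X$ it also holds in cohomology.
\end{theorem}

\begin{proof}
The first isomorphism is the real case of Theorem~\ref{Symplectic}. By
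Theorem~\ref{Kun} and the Thom isomorphism, each spectrum
$(B_G\Pi(|V|))^{\gamma-V}$ has the K\"unneth property. This property passes to
sequential homotopy colimits, so $M$ has it by (\ref{eq:thom}).
Theorem~\ref{Criterion}, applied to $\iota\colon P\to M$, gives the other two
isomorphisms.

If $h$ determines $E$, the case $X=S^0$ gives $h_*\otimes_{h_{d*}}E_{d*}=E_*$.
Hence $h_*(X)\otimes_{h_*}E_*=\bar h_*(X)$. The statement in cohomology follows
by duality.
\end{proof}

\begin{remark}
For trivial $G$ we obtain a new proof of the theorems of \cite{HH}. The complex
case of Theorem~\ref{Symplectic} is essentially the theorem of Okonek \cite{Ok}
and Costenoble \cite{Co}; we included it because the proof is the same. For
abelian $G$, Li \cite{Li} has recently characterized the modules over $\MU^G_*$
for which extension of scalars gives a homology theory. These equivariant results
all concern unitary cobordism. We know of no earlier proof of any of the three
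isomorphisms above for non-trivial $G$.
\end{remark}

\subsection{Bordism of $G$-manifolds}\label{sec:geom}

For a $G$-complex $X$, let $\Omega_*(X)$ be the bordism group of closed smooth
$G$-manifolds with a $G$-map to $X$ and an equivariant spin structure,
respectively spin$^c$ structure. The Pontryagin--Thom construction followed by
$\varphi$ gives a multiplicative map $\Omega_*(X)\to E_*(X_+)$. On
$\Omega_*=\Omega_*(\mathrm{pt})$ this is the equivariant index $\ind$ of the
Dirac operator. The unitary analogue of the next theorem is in \cite{Co}.

\begin{theorem}\label{Geometric}
If $G$ is finite, then
$\Omega_*(X)\otimes_{\Omega_{d*}}E_{d*}\to E_*(X_+)$ is an isomorphism for every
$G$-complex $X$.
\end{theorem}

The proof uses the description of homotopical bordism as a localization of
geometric bordism at inverse Thom classes; compare \cite{BH} and
\cite[Ch.~6]{Sch}. We invert these classes by inverting a multiplicative norm,
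in the sense of \cite{GM}, of a suitable manifold.

\begin{proof}
Put $m(n)=(B_G\Pi(n))^{\RR^n-\gamma}$ for $n\ge1$. Galatius and Sz\H{u}cs
\cite{GS} determine the homotopy type of the equivariant cobordism category of a
finite group, with any tangential structure. On path components their theorem
says that the Pontryagin--Thom construction is an isomorphism
\[
\Omega_n(X)\cong\pi^G_n\bigl(m(n+1)\wedge X_+\bigr).
\]
The sphere bundle of $\gamma$ over $B_G\Pi(n+1)$ is $B_G\Pi(n)$. So the cofibre
of $m(n)\to m(n+1)$ is $\Sigma^{n+1}B_G\Pi(n+1)_+$, which is $n$-connected.
Consequently $\Omega_*(X)=m_*(X_+)$, where
\[
m_*(Z)=\colim_n\ \pi^G_*\bigl(m(n)\wedge Z\bigr).
\]
This is a homology theory on $G$-spectra $Z$. Whitney sum gives it associative
and commutative products, which correspond to products of manifolds.

Let $V=\RR[G]\otimes\mathbb H^2$ be the sum of eight regular representations.
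The point of $B_G\Pi(|V|)$ classifying $V$ defines a class
$\tau\in m_0(S^{V-|V|})$. Passing to complementary bundles rewrites
(\ref{eq:thom}) as the homotopy colimit of the spectra
$(B_G\Pi(|V_j|))^{V_j-\gamma}$, where $V_j=V^{\oplus j}\oplus\RR^{8j}$. Thus
\begin{equation}\label{eq:tau}
M_*(Z)=\colim\Bigl(m_*(Z)\xrightarrow{\ \tau\ }m_*(Z\wedge S^{V-|V|})
\xrightarrow{\ \tau\ }\cdots\Bigr).
\end{equation}

Choose a closed connected spin $8$-manifold $L_0$ with $\hat A$-genus $1$ and
signature $0$. Its Euler characteristic is even. Connected sums with
$S^4\times S^4$ or $S^3\times S^5$ make it zero, so we may assume that $L_0$ has
a nowhere vanishing vector field. Then $L=L_0^8$ has eight independent vector
fields and $\hat A(L)=1$. Let $G$ act on $N=\prod_{g\in G}L$ by permuting the
factors. The action lifts to the product spin structure, because the sum of $64$
regular representations is spin.

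The kernel of the Dirac operator of $N$ is the graded tensor power of that of
$L$, up to a twist by a homomorphism $G\to\{\pm1\}$ which depends on the lift. On
this tensor power a permutation with $l$ cycles has supertrace $\hat A(L)^l=1$.
Hence $\ind(N)$ is a unit in $E_{d*}$.

The eight vector fields give an equivariant splitting $TN\cong V\oplus\xi$, and
$\xi$ inherits a spin structure. The Pontryagin--Thom map
$S^0\to N^{-TN}=\Sigma^{-V}N^{-\xi}$, followed by the classifying map of $\xi$,
defines a class $\sigma\in m_{\dim N}(S^{|V|-V})$. By construction
$\tau\sigma=[N]$. So all maps in (\ref{eq:tau}) become isomorphisms when $[N]$
is inverted, and
\[
\Omega_*(X)\bigl[[N]^{-1}\bigr]\cong M_*(X_+)\bigl[[N]^{-1}\bigr].
\]
Since $\ind(N)$ is a unit, inverting $[N]$ does not affect extension of scalars
to $E_{d*}$. The result follows from Theorem~\ref{Main}.
\end{proof}

\begin{remark}
The real case of Theorem~\ref{Geometric} fails for $G=S^1$. Let $V=\mathbb H^2$
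with the scalar action and let $X=S^V$, so that $X^G=\{0,\infty\}$. For a spin
$G$-manifold $f\colon N\to X$, let $N_0$ be the union of those components on
which $G$ acts trivially and $f=0$. Then $\ell[N,f]=\ind(N_0)$ defines a
homomorphism $\Omega_*(X)\to\KO_*$. It is $\Omega_{4*}$-linear, because the
equivariant index of a connected spin $4k$-manifold with non-trivial circle
action vanishes \cite{AH}. So $\ell$ extends linearly to
$\Omega_*(X)\otimes_{\Omega_{4*}}\KO_{4*}$. It sends $[0]-[\infty]$ to $1$ and
$[S^V,\mathrm{id}]$ to $0$. But in $\KO_*(X_+)$ the first class is a multiple of
the second, by the Thom isomorphism.
\end{remark}

\end{document}
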